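# The number of congruent triangles into which a triangle can be cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beeson, Laczkovich and Zhang determined which triangles can be cut into a non-square number of congruent triangles. We determine which numbers occur. For every triangle and every shape of tile we find the set of possible numbers of tiles, apart from an explicit finite range. The bound on this range is linear in the ratio of the longest to the shortest side of the tile, and linear growth is necessary. We also prove that the number of $N\le x$ for which some triangle can be cut into $N$ congruent triangles has order $x/((\log x)^{\delta}(\log\log x)^{3/2})$, where $\delta=0.086\ldots$ is the multiplication table constant.

## 1. Introduction

For triangles $T$ and $R$, let $S(T,R)$ be the set of $N$ such that $T$ can be cut into $N$ congruent triangles similar to $R$. Reflections are allowed, and tilings need not be edge-to-edge. Put
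$$S(T)=\bigcup_R S(T,R),\qquad S=\bigcup_T S(T),\qquad \square=\{1,4,9,\dots\}.$$
Always $\square\subseteq S(T)$. The main theorem of Beeson, Laczkovich and Zhang [BLZ] decides when $S(T)\ne\square$, which solves Erdős Problem 633. Erdős Problem 634 asks for $S$. We describe the sets $S(T)$ themselves and find the order of growth of $S$.

### 1.1 The possible shapes

Let $R$ have angles $\alpha,\beta,\gamma$ and opposite sides $a,b,c$. By theorems of Laczkovich ([L1, Theorems 4.1, 5.1, 5.3] and [L2, Theorem 3.3], collected in [BR, §2]), if $S(T,R)\neq\emptyset$ then one of the following holds.

* **(A)** $R$ is similar to $T$.
* **(B)** $T$ is isosceles (possibly equilateral) but not right-angled, and $R$ is similar to the half of $T$ cut off by an axis of symmetry.
* **(C)** $T$ is equilateral and $R$ has angles $(\pi/6,\pi/6,2\pi/3)$.
* **(D)** The angles of $R$ are not all rational multiples of $\pi$, and for some labelling the angles of $R$ and $T$ are as in a row of Table 1.

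In case (D) the sides of $R$ are commensurable [BZ, Theorem 1.2]. We scale them to be integers with no common factor. The laws of sines and cosines then give four types of tile, where $u,v$ denote coprime positive integers.

* **Type I:** $3\alpha+2\beta=\pi$, and $(a,b,c)=(uv,\ v^2-u^2,\ v^2)$ with $u<v$.
* **Type II:** $\alpha=2\gamma$, and $(a,b,c)=(uv,\ u^2-v^2,\ v^2)$ with $v<u<2v$.
* **Type III:** $\gamma=2\pi/3$, and $c^2=a^2+ab+b^2$.
* **Type IV:** $\gamma=\pi/3$, and $c^2=a^2-ab+b^2$ with $a\ne b$.

For every such triple, $a,b,c$ are pairwise coprime. Also $\beta/\pi$ is irrational, by Niven's theorem on rational cosines.

**Table 1.** The sides of $T_i$ are listed opposite its angles, in the same order, and $N_i=\operatorname{area}(T_i)/\operatorname{area}(R)$.

| $i$ | type | angles of $T_i$ | sides of $T_i$ | $N_i$ |
|---|---|---|---|---|
| 1 | I | $\alpha+\beta,\ \alpha+\beta,\ \alpha$ | $b\,(v,v,u)$ | $b$ |
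| 2 | II | $\gamma,\ \gamma,\ \pi-2\gamma$ | $b\,(v,v,u)$ | $b$ |
| 3 | I | $2\alpha,\ \beta,\ \alpha+\beta$ | $(u(b+c),\ vb,\ vc)$ | $b+c$ |
| 4 | I | $\beta,\ \beta,\ 3\alpha$ | $(vc,\ vc,\ u(b+2c))$ | $b+2c$ |
| 5 | I | $\alpha,\ \alpha,\ \alpha+2\beta$ | $b\,(c,c,b+c)$ | $b(b+c)$ |
| 6 | I | $\alpha,\ 2\alpha,\ 2\beta$ | $(c^2,\ c(b+c),\ b(b+2c))$ | $(b+c)(b+2c)$ |
| 7 | III, IV | $\pi/3,\ \pi/3,\ \pi/3$ | $ab\,(1,1,1)$ | $ab$ |
| 8 | III | $\alpha,\ \alpha+\beta,\ \alpha+2\beta$ | $b\,(a,c,a+b)$ | $b(a+b)$ |
| 9 | III | $\alpha,\ \alpha,\ \alpha+3\beta$ | $b\,(c,c,a+2b)$ | $b(a+2b)$ |
| 10 | III | $\alpha,\ 2\beta,\ 2\alpha+\beta$ | $(ac,\ b(2a+b),\ c(a+b))$ | $(a+b)(2a+b)$ |
| 11 | III | $2\alpha,\ 2\beta,\ \alpha+\beta$ | $(a(a+2b),\ b(2a+b),\ c^2)$ | $(a+2b)(2a+b)$ |
| 12 | III | $\alpha,\ 2\alpha,\ 3\beta$ | $(c^2,\ c(a+2b),\ 3b(a+b))$ | $3(a+b)(a+2b)$ |

### 1.2 Results

Put $\kappa=\max(a,b,c)/\min(a,b,c)$.

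**Theorem 1.** For every row $i$ of Table 1 and every tile $R$ of the stated type,
$$\{N_im^2:\ m\in\mathbb Z,\ m\ge 43\kappa\}\ \subseteq\ S(T_i,R)\ \subseteq\ N_i\,\square .$$

The threshold depends only on the proportions of the tile, and not on the size of the integers $a,b,c$. It cannot be replaced by any function that is $o(\kappa)$.

**Theorem 2.** In rows 1 and 2, if $bm^2\in S(T_i,R)$, then $m>\min(a,c)/(2b)$. In particular, if $u=v-1\ge2$, then $\kappa=v^2/(2v-1)$ and $m>\kappa/3$.

In cases (A)–(C) there are no exceptional values. For a triangle $R$ define $\rho(R)$ as follows:

* $\rho(R)=e^2+f^2$ if $R$ is right-angled with legs in the ratio $e:f$ of coprime integers;
* $\rho(R)=3$ if $R$ has angles $(\pi/6,\pi/3,\pi/2)$;
* $\rho(R)=1$ otherwise.

**Proposition 3.** The set $S(T,R)$ equals $\square\cup\rho(R)\square$ in case (A), $2\square\cup2\rho(R)\square$ in case (B), and $3\square$ in case (C).

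Outside row 7, the ordered angles of $T_i$ determine $R$. So a non-equilateral triangle appears in Table 1, up to similarity, in only finitely many ways. This gives the following strengthening of the main theorem of [BLZ].

**Corollary 4.** Let $T$ be a non-equilateral triangle. Let $\mathcal D(T)$ be the finite set consisting of:

* $1$ and $\rho(T)$;
* $2$ and $2\rho(T')$, if $T$ is isosceles with half $T'$;
* the number $N_i$, for each appearance of $T$ in Table 1.

Then $S(T)$ is obtained from $\bigcup_{d\in \mathcal D(T)}d\,\square$ by deleting finitely many numbers. Each deleted number has the form $N_im^2$ with $m<43\kappa$, for one of these appearances.

For equilateral $T$, the set $S(T)$ is the union of $\square$, $2\square$, $3\square$, $6\square$ and the infinitely many sets from row 7. Theorem 1 determines each of those up to a finite set.

Finally, put
$$\delta=1-\frac{1+\log\log 2}{\log 2}=0.08607\ldots,\qquad \Lambda(x)=(\log x)^\delta(\log\log x)^{3/2}.$$

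**Theorem 5.** As $x\to\infty$,
$$\#\{N\le x:\ N\in S\}\asymp \frac{x}{\Lambda(x)}.$$
In particular, for almost all $N$, no triangle can be cut into $N$ congruent triangles.

### 1.3 Previous results, and what is new

Case (A) is due to Golomb [G] and to Snover, Waiveris and Williams [SWW]. Beeson [B1] found the numbers that occur in case (B) as $T$ varies. We prove (B) and (C) in §8 in the form we need, and do not claim them as new.

For case (D) and the set $S$, the best results known to me are these.

* For non-isosceles $T$, the proofs in [BLZ] determine $N$ up to a rational square factor.
* Zhang [Z] constructed tilings for all large $m$ in rows 7–12. He conjectured that in row 7 the side of the tiled triangle is always divisible by $ab$, and proved this for squarefree $a,b$.
* Beeson [B1, B2], partly using ideas of Herdt, gave necessary conditions and constructions in rows 1–6. These settle row 6 but leave gaps elsewhere. For example, the construction in row 3 requires $v\mid m$.
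* Beeson and Roşu [BR], using a result of Bonfioli [Bo], proved that the primes in $S$ are $2$, $3$ and those congruent to $1$ modulo $4$. They proved $S(T_i,R)\subseteq N_i\square$ in several rows, including 3, 4, 10 and 12. They also excluded $m=1$ in rows 3 and 4, and gave examples with $m=1$ in row 12.

The main new results here are:

1. the construction of §4, which yields every $m\ge43\kappa$ in rows 1–5;
2. the lower bound of Theorem 2;
3. Theorem 5, whose lower and upper bounds rest on items 1 and 2 respectively.

In addition, Lemma 6 supplies the exact divisibility condition in rows 1, 2, 5, 7, 8 and 9, and so proves Zhang's divisibility conjecture. I know [Bo] only through citations, and it may contain cases of that lemma.

We do not decide all the values $m<43\kappa$, so we do not determine $S$ exactly.

## 2. Two tools

In §§2–6 the tile $R$ has its primitive integer size. *Tileable* means tileable by congruent copies of $R$, and $xP$ denotes the polygon $P$ scaled by $x$.

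**Grids.** Fix one position of $R$. A convex polygon whose edge vectors are integer multiples of the edge vectors of this copy is tileable, because it is a union of cells of the triangular grid that the copy generates. In particular $nR$ is tileable for every positive integer $n$.

**Edge sums.** A *maximal segment* of a tiling of $T$ is a maximal line segment in the union of the tile boundaries. It is *interior* if it is not a side of $T$. Each of the two sides of an interior maximal segment is partitioned into whole tile edges.

Identify the plane with $\mathbb C$ and orient all polygons counterclockwise. Let $\chi$ be a function on unit vectors with $\chi(-\xi)=-\chi(\xi)$. Its values lie in a complex vector space or, when all lengths are integers, in any abelian group. For a polygon $P$ put
$$\Phi(P)=\sum_{\text{edges}}(\text{length})\cdot\chi(\text{direction}).$$
The contributions from the two sides of each interior maximal segment cancel, so
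$$\Phi(T)=\sum_{\text{tiles }\Delta}\Phi(\Delta).\tag{1}$$

Identity (1) remains true if the lengths of tile edges are replaced by other weights, provided that the two sides of every interior maximal segment have equal total weight. Each side of $T$ then gets the total weight of the edges on it.

Such invariants go back to Hadwiger and Glur [HG]. They are applied to triangle tilings in [L2, BZ, Bo].

## 3. The necessary condition

**Lemma 6.** Let $R$ be of type I, II, III or IV. Let $T$ be a tileable triangle with no angle in $\mathbb Z\beta+\mathbb Z\pi$. Then every side of $T$ is divisible by $b$.

*Proof.* In all four types $a^2\equiv c^2\pmod b$ and $\gcd(b,c)=1$. So $\sigma=ac^{-1}\in\mathbb Z/b\mathbb Z$ satisfies $\sigma^2=1$.

Fix a side of $T$, with direction $\xi$. Put $\chi(\pm\xi e^{ik\beta})=\pm\sigma^k$ for $k\in\mathbb Z$, and $\chi=0$ in all other directions. This is well defined because $\beta/\pi$ is irrational.

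The $b$-edge of a tile contributes $0$ modulo $b$. The $a$-edge and the $c$-edge leave the vertex of angle $\beta$ in directions $\eta$ and $\eta e^{\pm i\beta}$, for some $\eta$. One is traversed towards that vertex and the other away from it. Together they contribute $\pm\chi(\eta)(a-c\sigma^{\pm1})=0$. Hence $\Phi(T)=0$ by (1).

By hypothesis, $\chi$ vanishes on the other two sides of $T$. So $\Phi(T)$ is the length of the chosen side modulo $b$. ∎

We now prove $S(T_i,R)\subseteq N_i\square$. Suppose $\mu T_i$ is tileable, where $\mu>0$ is real. Its sides are integers, and we must show that $\mu$ is an integer.

In type III, $c$ is coprime to each of $3$, $a+b$, $a+2b$ and $2a+b$. This follows from
$$c^2=(a-b)^2+3ab=(a+b)^2-ab,\qquad 4c^2=(a+2b)^2+3a^2=(2a+b)^2+3b^2 .$$
Together with the pairwise coprimality of $a,b,c$, this shows that in rows 3, 4, 6, 10, 11 and 12 the sides of $T_i$ have no common factor. So $\mu\in\mathbb Z$ in those rows.

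In rows 1, 2, 5, 8 and 9 the sides of $T_i$ have greatest common divisor $b$. So it suffices to check the hypothesis of Lemma 6.

* **Rows 1, 2, 5.** Let $\varphi=\alpha+\beta$ in type I and $\varphi=\gamma$ in type II. Then $\beta=\pm(3\varphi-\pi)$, so $\varphi/\pi$ is irrational. Modulo $\pi$, each angle of $T_i$ is $\varphi$, $-2\varphi$ or $4\varphi$. None of these lies in $3\mathbb Z\varphi+\mathbb Z\pi$.
* **Rows 7, 8, 9.** Each angle is congruent to $\pi/3$ modulo $\beta$, and $\pi/3\notin\mathbb Z\beta+\mathbb Z\pi$.

In row 7 we apply the lemma a second time, with $a$ and $b$ interchanged. The side is then divisible by $ab$, so again $\mu\in\mathbb Z$. ∎

## 4. The main construction: rows 1 and 2

Let $R$ be of type I or II, and put $\varepsilon=1$ or $\varepsilon=-1$ respectively. Thus
$$a=uv,\qquad \varepsilon b=v^2-u^2,\qquad c=v^2,\qquad a<2c,\qquad b<3c.$$
Write $\Theta$ for the triangle with sides $b(v,v,u)$. Its base angle $\varphi$ satisfies $2\cos\varphi=u/v$. Its area is $\frac12ab^2\sin\varphi$, which is $b$ times the area of $R$ because $\sin\gamma=\sin\varphi$.

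**Proposition 7.** The triangle $m\Theta$ is tileable for every integer $m\ge43\kappa$.

Let $w=e^{i\varphi}$, so that $vw^2-uw+v=0$. The unit vectors
$$\mathbf e=w,\qquad \mathbf g=-w^{-1},\qquad \mathbf f=-w^{-2}$$
have arguments $\varphi$, $\pi-\varphi$ and $\pi-2\varphi$, so all three point upwards. They satisfy
$$v\mathbf e=u+v\mathbf g,\qquad v\mathbf f=v+u\mathbf g,\qquad c\mathbf f-a\mathbf e=\varepsilon b,\qquad c\mathbf e-a\mathbf f=\varepsilon b\,\mathbf g.\tag{2}$$
The last two identities give two positions of $R$. They generate *grid 1*, with steps $a\mathbf e,\ b,\ c\mathbf f$, and *grid 2*, with steps $a\mathbf f,\ b\mathbf g,\ c\mathbf e$.

### 4.1 Building blocks

For positive integers $n,x$, let $Z(n,x)$ be the trapezoid with parallel sides $vx$ and $v(x+nb)$ and with other sides $nub$ and $nvb$. The next proof lengthens a trapezoid by parallelograms of two kinds, a device of Herdt and Zhang (see [Z]).

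**Lemma 8.**

1. If $x\ge2a$, then $Z(n,x)$ is tileable.
2. If $y\ge 11c$ is an integer, then the parallelogram spanned by $vb$ and $vy\,\mathbf f$ is tileable.

*Proof.* (1) The trapezoid $Z(n,x)$ is a stack of $Z(1,x),Z(1,x+b),\dots$, so we may assume $n=1$. Take its vertices to be
$$V_0=0,\qquad V_1=ub,\qquad V_2=ub+vx\,\mathbf e,\qquad V_3=V_2+vb\,\mathbf g=v(x+b)\mathbf e .$$

First let $x=\min(u,v)^2$. The parallel sides then have lengths $ua$ and $vc$, in some order. By (2), one diagonal equals $uc\,\mathbf f$: it is $V_2-V_0$ if $\varepsilon=1$, and $V_3-V_1$ if $\varepsilon=-1$. Since $uc=va$, this diagonal cuts the trapezoid into copies of $uR$ and $vR$.

We can increase $x$ by $u$ by attaching along $V_0V_1$ the grid 1 parallelogram spanned by $ub$ and $a\mathbf e$. We can increase $x$ by $v$ by attaching along $V_2V_3$ the grid 2 parallelogram spanned by $vb\,\mathbf g$ and $c\mathbf e$. Every integer at least $uv$ is a nonnegative integer combination of $u$ and $v$, and $\min(u,v)^2\le uv$. So every $x\ge2uv$ is reached.

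(2) Join $Z(1,x)$ to a half-turned $Z(1,x')$ along their sides of length $ub$. This gives a parallelogram with sides $vb$ and $v(x+x'+b)$ and an angle $\pi-2\varphi$. Since $y\ge11c>4a+b$, we can choose $x,x'\ge2a$ with $x+x'+b=y$. ∎

### 4.2 Parameters

Fix an integer $m\ge43\kappa$, and put
$$\ell=\lceil 2a/b\rceil,\qquad t=\lceil 15c/b\rceil,\qquad n=\lceil(\ell+8)v/u\rceil .$$
Choose integers $r,j\ge0$ with
$$r\equiv-tu,\qquad j\equiv-\varepsilon mu\pmod v\tag{3}$$
in the following way.

* If $\varepsilon=1$, take $0\le j<v$, and take $r$ so that $y:=ru$ lies in $[11c,12c)$.
* If $\varepsilon=-1$, take $0\le r<v$, and take $j$ so that $y:=jv-ru$ lies in $[11c,12c)$.

This is possible because $y$ runs through an arithmetic progression with difference $uv<c$ in the first case and $v^2=c$ in the second. In both cases $11c\le\varepsilon ru+jv<13c$. Now define
$$k=\frac{tb-\varepsilon ru-jv}{v},\qquad h=m-n-\frac{r+tu}{v},\qquad p=mu-(\ell+t)v,\qquad q=nu-\ell v .$$
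These are integers by (3); for $k$, note that $tb-\varepsilon ru=\varepsilon\big(tv^2-u(r+tu)\big)$. Substitution gives
$$p+\varepsilon j=hu+q-\varepsilon k .\tag{4}$$

Since $15c\le tb<18c$, we have $2v<k<7v$. By the choice of $n$, we have $q\ge8v$. Moreover,
$$\ell\le3\kappa,\qquad n\le\frac{2c}b+\frac{9c}a+1\le12\kappa,\qquad \frac rv\le\max\Big(\frac{12c}{a},1\Big)\le12\kappa,\qquad \frac{tu}v\le\frac{15a}b+\frac ac\le16\kappa .$$
These four bounds add up to $43\kappa$, so $h\ge\ell$. It follows that
$$\ell b\ge2a,\qquad hb\ge 2a,\qquad ku>2a,\qquad q-\varepsilon k>0,\qquad p+\varepsilon j>0,\qquad p>0.\tag{5}$$
For the last inequality when $\varepsilon=1$, use (4) and $k+j<8v\le q$. Finally, (3) gives
$$v\mid p+\varepsilon j,\qquad v\mid mb-ju .\tag{6}$$

### 4.3 Seven pieces

Place $m\Theta$ with vertices
$$O=0,\qquad B=mub,\qquad C=mvb\,\mathbf e=B+mvb\,\mathbf g .$$
Define the points
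$$\begin{aligned}
P&=pb, & Q&=P+tvb\,\mathbf f, & Q'&=Q-kc\,\mathbf f,\\
U&=B+tub\,\mathbf g, & K&=U-nub, & M&=K+hvb\,\mathbf g,\\
F&=K-ka\,\mathbf e, & D&=C-rb\,\mathbf g, & G&=ja\,\mathbf e,\qquad E=G+\varepsilon ra\,\mathbf f .
\end{aligned}$$
Also put $G'=P+jc\,\mathbf f$ if $\varepsilon=1$, and $G'=G-jc\,\mathbf f=jb$ if $\varepsilon=-1$.

From (2), (4) and the definitions we obtain, in this order,
$$\begin{aligned}
&B-P=(\ell+t)vb, && U-Q=\ell vb, && Q-K=qb,\\
&D-U=(h+n)vb\,\mathbf g, && D-M=nvb\,\mathbf e, && Q'-F=(q-\varepsilon k)b,\\
&Q'-P=(jc+\varepsilon ra)\mathbf f, && Q'-E=(p+\varepsilon j)b, && F-E=hub,\\
&M-E=(ka+hvb)\mathbf e, && C-G=v(mb-ju)\mathbf e, && D-E=C-G-\varepsilon rc\,\mathbf e .
\end{aligned}$$

Consider the following seven polygons.

| piece | vertices | why it is tileable |
|---|---|---|
| 1 | $P,B,U,Q$ | it is $Z(t,\ell b)$ |
| 2 | $K,U,D,M$ | it is $Z(n,hb)$ |
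| 3 | $E,F,K,M$ | it is $Z(h,ku)$ |
| 4 | $F,Q',Q,K$ | grid 1 |
| 5 | $G,E,D,C$ | grid 2, by (6) |
| 6 | $G,G',Q',E$ if $\varepsilon=1$; $\ G',P,Q',E$ if $\varepsilon=-1$ | Lemma 8(2) |
| 7 | $O,P,G',G$ if $\varepsilon=1$; $\ O,G',G$ if $\varepsilon=-1$ | grid 1 |

Lemma 8(1) applies to pieces 1–3 by (5). Piece 6 is the parallelogram spanned by $(p+\varepsilon j)b$ and $vy\,\mathbf f$. By (6) it is a row of the parallelograms of Lemma 8(2). Piece 5 degenerates to a segment if $r=0$, and piece 7 does so if $j=0$. A degenerate piece needs no tiles.

*Each piece is convex and is listed counterclockwise.* By (5), every piece except the fifth is a trapezoid, parallelogram or triangle. Its first edge is horizontal and directed to the right, and the piece lies above that edge.

In piece 5, both $D-E$ and $C-G$ are positive multiples of $\mathbf e$. When $\varepsilon=-1$, this uses $|D-E|>ka>2uv^2>rc$. So piece 5 is also a trapezoid, and it turns left at $D$, from direction $\mathbf e$ to direction $\mathbf g$.

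*The oriented boundaries of the pieces add up to the boundary of $OBC$.* The edges $KM$ and $KF$ each occur once in each direction. Each of the following is a closed path within one line, so it cancels:
$$UQ+QK+KU,\qquad DM+ME+ED,\qquad EF+FQ'+Q'E .$$

* If $\varepsilon=1$, the edges $GE$ and $GG'$ occur once in each direction, and $QP+PG'+G'Q'+Q'Q$ is a closed path within one line.
* If $\varepsilon=-1$, each of $QP+PQ'+Q'Q$ and $GE+EG'+G'G$ is a closed path within one line.

What remains is the path $O\to P\to B\to U\to D\to C\to G\to O$, which is the boundary of $OBC$.

Now compare winding numbers at a point lying on none of these edges. Such a point belongs to exactly one piece if it is inside $OBC$, and to none otherwise. So the seven pieces dissect $m\Theta$, and Proposition 7 follows. ∎

**Examples.** For $(u,v,m)=(2,3,79)$ we get $(\ell,t,n,r,j,k,h)=(3,27,17,51,1,10,27)$. The pieces contain
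$$4455+6035+4725+400+10761+4692+137=5\cdot79^2$$
tiles. For $(u,v,m)=(3,2,65)$ we get $(\ell,t,n,r,j,k,h)=(3,12,8,0,23,7,39)$, and
$$1080+3440+9243+301+0+6532+529=5\cdot65^2 .$$

## 5. The other rows

**Row 7.** This construction is Zhang's [Z]. We recall it to obtain the bound in terms of $\kappa$.

Take $cR$, with vertices $X,Y,I$ of angles $\alpha,\beta,\gamma$. Attach $bR$ externally along $XI$, with angle $\beta$ at $X$ and $\alpha$ at $I$. Attach $aR$ externally along $YI$, with angle $\alpha$ at $Y$ and $\beta$ at $I$. The union is an isosceles trapezoid with angles $\pi/3$ and $2\pi/3$, legs $ab$, and parallel sides $a^2+b^2$ and $c^2$. Its shorter parallel side is $a^2+b^2$ or $a^2+b^2-ab$.

Attaching grid parallelograms of size $ab\times a$ or $ab\times b$ lengthens this trapezoid by $a$ or by $b$. Put $n_0=\lceil a/b\rceil+\lceil b/a\rceil\le\kappa+2\le3\kappa$. We have
$$n_0ab-a^2-b^2=a\big(\lceil a/b\rceil b-a\big)+b\big(\lceil b/a\rceil a-b\big),$$
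and both brackets are nonnegative. So the shorter parallel side can be made equal to $nab$ for any integer $n\ge n_0$. By stacking, the legs can be any positive multiple of $ab$.

Let $m\ge9\kappa$, and write $m=n_1+n_2+n_3$ with all $n_i\ge n_0$. From a suitable interior point of $mT_7$, three segments parallel to the sides, of lengths $n_iab$, cut it into three such trapezoids. Their shorter parallel sides are $n_iab$ and their legs are $n_{i+1}ab$, with indices modulo 3. So $mT_7$ is tileable for $m\ge9\kappa$. Comparing areas gives $N_7=ab$.

**Row 11.** Take $cR$ as before. This time attach $bR$ along $XI$ with $\alpha$ at $X$ and $\beta$ at $I$, and attach $aR$ along $YI$ with $\beta$ at $Y$ and $\alpha$ at $I$. The angles at $I$ again add up to $\pi$. We obtain a quadrilateral with angles $2\alpha,2\beta,2\pi/3,2\pi/3$, whose side through $I$ has length $2ab$. Attaching $2T_7$ to that side gives $T_{11}$. Hence $N_{11}=a^2+b^2+c^2+4ab=(a+2b)(2a+b)$.

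**The remaining rows.** We use gluings of the kind found in [L1, B2, Z]. In each line of the next table, attach the scaled tile externally along the stated side, with its angle $\gamma$ next to an angle $\alpha+\beta=\pi-\gamma$ of the starting triangle. The union is again a triangle. Here $T_8'$ denotes $T_8$ with $(a,\alpha)$ and $(b,\beta)$ interchanged.

| result | start with | attach | along |
|---|---|---|---|
| $T_3$ | $T_1$ | $vR$ | one side $vb$ |
| $T_4$ | $T_1$ | two copies of $vR$ | both sides $vb$ |
| $T_5$ | $uT_1$ | two copies of $bR$ | both sides $ab$ |
| $T_6$ | $vT_3$ | $(b+c)R$ | the side $a(b+c)$ |
| $T_8$ | $T_7$ | $bR$ | one side $ab$ |
| $T_9$ | $T_7$ | two copies of $bR$ | two sides, with both angles $\beta$ at their common vertex |
| $T_{10}$ | $T_8'$ | $(a+b)R$ | the side $a(a+b)$ |
| $T_{12}$ | $T_{11}$ | $(a+2b)R$ | the side $a(a+2b)$ |

Adding angles, lengths and areas gives the entries of Table 1.

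After scaling by $m$, every $mT_i$ is a union of integer multiples of $R$ and one integer multiple of $m\Theta$ or of $mT_7$. So it is tileable when $m\ge43\kappa$. Together with §3, this proves Theorem 1. ∎

**Remark.** Since $T_5$ is built from $uT_1$, we obtain the exact answer $S(T_5,R)=N_5\square$ whenever $u\ge43\kappa$.

## 6. Proof of Theorem 2

Keep the notation of §4, and suppose that $m\Theta$ is tiled. Rotate the tiling so that the edge vectors of $m\Theta$ are $mb\,(v,\,-uw,\,vw^2)$, in some order.

Let $z$ be an indeterminate and put $\psi(z)=vz^2-uz+v$. Then
$$a+\varepsilon bz+cz^3=(vz+u)\psi(z),\qquad c+\varepsilon bz^2+az^3=(uz+v)\psi(z).\tag{7}$$
Since $\psi(w)=0$, the edge vectors of each tile are, in some order,
$$\xi\,(a,\ \varepsilon bw,\ cw^3)\qquad\text{or}\qquad \xi\,(c,\ \varepsilon bw^2,\ aw^3)$$
for a unit vector $\xi$. The two forms correspond to the two mirror images of $R$.

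The number $w$ is not a root of unity. So we may define $\chi(\pm w^k)=\pm z^k$ for $k\in\mathbb Z$, and $\chi=0$ elsewhere. Let $A,A'\in\mathbb Z[z,z^{-1}]$ be the sums of $\chi(\xi)$ over the tiles of the first and second form respectively. Applying (1) and (7), and cancelling $\psi$, we get
$$A\,(vz+u)+A'\,(uz+v)=mb.\tag{8}$$

Now give the $a$-, $b$- and $c$-edges the weights $1$, $0$ and $-1$. Suppose that the two sides of every interior maximal segment have equal weight. Then the weighted form of (1) gives
$$(A-A')(1-z^3)=y_0+y_1z+y_2z^2$$
for some integers $y_0,y_1,y_2$. In a nonzero Laurent multiple of $1-z^3$, the extreme exponents differ by at least $3$. So $A=A'$. Putting $z=-1$ in (8) then gives $0=mb$, a contradiction.

Hence some interior maximal segment has sides of unequal weight. Let $x_a,x_b,x_c$ be the differences between the numbers of $a$-, $b$- and $c$-edges on its two sides. Then
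$$x_aa+x_bb+x_cc=0,\qquad x_a\ne x_c .$$
Modulo $u+v$ we have $b\equiv0$ and $a\equiv-c$, and $c$ is invertible. So $u+v$ divides $x_a-x_c$, and therefore $|x_a|+|x_c|\ge u+v$.

The two sides of the segment thus contain, in total, at least $u+v$ edges of length $a$ or $c$. The segment is no longer than the diameter $mb\max(u,v)$ of $m\Theta$. Therefore
$$(u+v)\min(a,c)\le2mb\max(u,v)<2mb(u+v),$$
which is the first assertion.

If $u=v-1\ge2$, then $b<a<c$ and $a\ge2c/3$. So $\kappa=c/b$ and $m>a/(2b)\ge\kappa/3$. ∎

## 7. Proof of Theorem 5

We use two results from number theory.

* **Ford [F].** Let $H(x,y)$ be the number of positive integers up to $x$ that have a divisor in $(y,2y]$. There are constants $0<c_1\le c_2$ such that, for $3\le y\le\sqrt x$,
$$c_1\frac{x}{\Lambda(y)}\le H(x,y)\le c_2\frac{x}{\Lambda(y)}.\tag{9}$$
* **Landau and Bernays [Be].** A fixed integral binary quadratic form of non-square discriminant represents $O(x/\sqrt{\log x})$ positive integers up to $x$.

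### Lower bound

Put $\eta=c_1/(2c_2)$ and $y=\sqrt{\eta x}/4$, with $x$ large. By (9), the number of $n\in(\eta x,x]$ having a divisor $d\in(y,2y]$ is
$$H(x,y)-H(\eta x,y)\ge\frac{c_1x}{2\Lambda(y)}\gg\frac{x}{\Lambda(x)}.$$

Write such an $n$ as $dd'$. Then $4<d'/d<16/\eta$. Write $(d'-d,\ d'+d)=g\,(u,v)$ with $u,v$ coprime. Then
$$\frac35<\frac uv<\frac{16-\eta}{16+\eta}.$$
So the type I tile with parameters $u,v$ has $\kappa$ bounded by an absolute constant.

Fix an integer $m_0$ that is at least $43$ times this constant. By Proposition 7,
$$4m_0^2\,n=(v^2-u^2)(gm_0)^2\in S .$$
Thus $S$ has $\gg x/\Lambda(x)$ elements up to $4m_0^2x$, which gives the lower bound.

### Upper bound

*Cases (A)–(C) and rows 3, 4.* By Proposition 3 and Theorem 1, $N$ lies in $3\square\cup6\square$ or is a value of one of the forms $X^2+Y^2$, $2X^2-Y^2$, $3X^2-Y^2$. There are $O(x/\sqrt{\log x})$ such $N\le x$.

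*Rows 5–12.* In each of these rows, the number of tiles with $N_i\le X$ is $O(X^{2/3})$. In rows 5 and 6 this holds because $N_i\ge v^3$ and $u<v$.

In rows 7–12 we have $N_i\ge ab$. So the smaller of $a$ and $b$, say $a$, is at most $\sqrt X$. The equation $(2c)^2-(2b\pm a)^2=3a^2$ shows that $b$ is determined by a factorisation of $3a^2$. The divisor bound now gives the claim.

Summing over $m$, these rows contribute $\ll\sum_m(x/m^2)^{2/3}\ll x^{2/3}$ values.

*Rows 1 and 2.* Here $N=bm^2$ and $b=dd'$, where $d=|v-u|$ and $d'=u+v$. We claim that $d'/d<18m$. If $u\le v/2$, then $d'/d\le3$. Otherwise $u+v\le3\min(u,v)$, and Theorem 2 gives
$$\frac{d'}d=\frac{(u+v)^2}{b}\le\frac{9\min(a,c)}b<18m .$$
So $b$ has a divisor $d$ with $\sqrt{b/(18m)}<d\le\sqrt b$.

We count the pairs $(b,m)$ with this property and $bm^2\le x$. Those with $m>\log x$ number at most $\sum_{m>\log x}x/m^2\ll x/\log x$. Those with $m\le\log x$ and $b\le\sqrt x$ number at most $\sqrt x\log x$.

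For each remaining pair, $b\in(X/2,X]$ for some $X=x/(2^im^2)\ge\sqrt x$ with $i\ge0$. Then $d$ lies in $\big(\sqrt X/(6\sqrt m),\ \sqrt X\,\big]$. For large $x$, this interval is covered by $O(\log2m)$ intervals $(y,2y]$ with $x^{1/5}\le y\le\sqrt X$. By (9), the number of remaining pairs is
$$\ll\sum_{m\ge1}\sum_{i\ge0}\frac{x\log 2m}{2^im^2\Lambda(x)}\ll\frac{x}{\Lambda(x)} .$$

Since $\delta<1/2$, all the other contributions are $o(x/\Lambda(x))$. ∎

## 8. Proof of Proposition 3

Case (A) is the theorem of [G, SWW].

### Case (C)

Let the tile have sides $1,1,\sqrt3$. The side of $T$ is $x+y\sqrt3$ with integers $x,y\ge0$, and $N=(x+y\sqrt3)^2$. So $xy=0$.

Suppose $y=0$. Then a side of $T$ consists of $x$ unit edges, each with a tile angle $2\pi/3$ at one end. None of these angles is at a corner of $T$, and no two are at the same point. Only $x-1$ points are available, a contradiction. So $N\in3\square$.

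Conversely, cut $T$ into three triangles at its centre and subdivide each by a grid.

### Case (B)

Tiling the two halves of $T$ by case (A) gives all the stated values.

For the converse, scale the tile so that $c=1$, $a=\sin\alpha$ and $b=\cos\alpha$, where $\alpha\ne\pi/4$ is the base angle of $T$. Then $T$ has lateral sides $\lambda$ and base $2\lambda b$, and $N=2\lambda^2$. If $\lambda$ is rational, it is an integer and we are done. So assume that $\lambda$ is irrational. Both $\lambda$ and $2\lambda b$ are nonnegative integer combinations of $a,b,1$.

**Suppose first that $\alpha/\pi$ is rational.** The four numbers $1,\lambda,b,\lambda b$ lie in a rational vector space of dimension at most $3$. So $b\in\mathbb Q(\lambda)$, and $\cos\alpha$ has degree at most $2$. Hence $\alpha\in\{\pi/6,\pi/3,\pi/5,2\pi/5\}$.

For $\alpha=\pi/6$ or $\pi/3$ we must have $\lambda=y\sqrt3/2$ with $y$ an integer. Then $N=3y^2/2$, so $y$ is even and $N\in6\square$.

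For the other two angles, $\lambda=r\sqrt5$ with $r>0$ rational, and $a,b,1$ are linearly independent over $\mathbb Q$. If $\alpha=\pi/5$, then $\lambda=r(4b-1)$. If $\alpha=2\pi/5$, then $2\lambda b=2r(1-b)$. Each expression has a negative coefficient, which is impossible.

**Now suppose that $\alpha/\pi$ is irrational.** Make the base horizontal, with $T$ above it, and put $\zeta=b+ia$. Define $\chi(i^k\zeta^j)=i^kz^j\in\mathbb C[z,z^{-1}]$, and $\chi=0$ elsewhere.

A tile has edge vectors $\xi(b,ia,-\zeta)$ or $\xi(\bar\zeta,ia,-b)$. Its edge sum is therefore $\chi(\xi)(\zeta-z)$ or $\chi(\xi)\bar\zeta z^{-1}(\zeta-z)$. Also
$$\Phi(T)=\lambda(2b-z-z^{-1})=\lambda(\zeta-z)(1-\bar\zeta z^{-1}).$$
Cancel $\zeta-z$ in (1) and compare constant terms. This gives $\lambda=g+h\bar\zeta$ with $g,h\in\mathbb Z[i]$.

Since $|\lambda-g|^2=|h|^2$, with $\lambda^2$ rational and $\lambda$ irrational, we have $\operatorname{Re}g=0$. After conjugating, we obtain $\lambda+ik=(p+iq)\zeta$ for some integers $p,q,k$. Hence
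$$\lambda=pb-qa,\qquad k=pa+qb,\qquad \lambda b=p-ka,\qquad \lambda a=kb-q.\tag{10}$$

If $k=0$, then $b:a=p:(-q)$ and $\lambda^2=p^2+q^2\in\rho(R)\square$, as required.

It remains to exclude $k\ne0$. In that case, since $\lambda$ is irrational, $pa+qb-k=0$ is the only rational linear relation among $a,b,1$, up to a scalar. By (10), the numbers of $a$-, $b$- and $c$-edges on a lateral side and on the base are, respectively,
$$(-q+\tau p,\ \ p+\tau q,\ \ -\tau k)\qquad\text{and}\qquad(-2k+\tau'p,\ \ \tau'q,\ \ 2p-\tau'k)\tag{11}$$
for some rationals $\tau,\tau'$. Since $\alpha/\pi$ is irrational, each base corner is filled by a single angle $\alpha$, and the apex by two angles $\beta$.

*Subcase $pq\ge0$.* From $\tau k\le0$ and $k=pa+qb$ we get $\tau p\le0$ and $\tau q\le0$. Then (11) gives $q\le\tau p\le0\le-\tau q\le p$. Hence $pq=0$, and then $\tau=0$.

So the lateral side consists only of $a$-edges or only of $b$-edges. But its edge at the base corner is not an $a$-edge, and its edge at the apex is not a $b$-edge. This is a contradiction.

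*Subcase $pq<0$.* By the uniqueness of the relation, no positive integer equals $xa+yb$ with integers $x,y\ge0$. We use a graph argument of Laczkovich [L2], as in [B1].

Suppose a vertex $V$ of the tiling lies in the relative interior of a tile edge or of a side of $T$. Then the tile corners at $V$ fill a straight angle. Call $V$ a *switch* if exactly one of the two tile edges bounding this straight angle is a $c$-edge.

A straight angle contains equally many angles $\alpha$ and $\beta$, so an even number of $c$-edges end at $V$. If $V$ is a switch, some ray strictly inside the straight angle therefore has a $c$-edge on one side and an $a$- or $b$-edge on the other. Choose such a ray. It begins an interior maximal segment. Let $V'$ be the end of the initial run of $c$-edges on the first side.

If $V'$ were an endpoint of an edge on the other side, a positive integer would equal $xa+yb$ with $x,y\ge0$. So $V'$ lies inside an edge on the other side. It is therefore a switch in the interior of $T$.

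We can recover $V$ from $V'$. Indeed, $V'$ is interior to exactly one maximal segment, and $V$ is the end of that segment in the direction of the $c$-edge ending at $V'$. So $V\mapsto V'$ is an injection of the finite set of switches into itself, and hence a bijection. It follows that no switch lies on the boundary of $T$.

Thus any side of $T$ that contains a $c$-edge consists entirely of $c$-edges. The tile at a base corner has its $c$-edge on a lateral side or on the base. In the first case $\lambda$ is an integer. In the second case, (11) gives $\tau'=0$ and then $k=0$. Both are contradictions. ∎
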